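\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\BLO}{{\rm BLO}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vf}{\varphi}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The centered maximal operator on BMO in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the norm of the centered Hardy--Littlewood maximal operator on $\BMO(\rn)$ is of exact order $\log n.$ Thus, the dimension-free theorems of Stein and Bourgain do not extend to BMO, but they fail only by a logarithm. The norm of the same operator from $\BMO$ to $\BLO$ equals $\sqrt n$ plus a positive term of exact order $\log n.$ We also compute, in the limit $n\to\infty,$ how the latter bound decays when the average of a function lies below the infimum of its maximal function. The first result is a special case of a two-sided estimate, with absolute constants, for the maximal operator of an arbitrary symmetric convex body. For balls of dyadic radii the order is $\sqrt{\log n}.$ All lower bounds come from explicit functions.
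\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is about the oscillation of the maximal function of a BMO function. By a theorem of Bennett, DeVore, and Sharpley~\cite{bds}, such a maximal function, if finite, is again in BMO; by a theorem of Bennett~\cite{bennett}, it even belongs to the class BLO of Coifman and Rochberg~\cite{cr}. (See~\cite{kar} for a general version.) The classical arguments rest on doubling and give constants that are exponential in the dimension. Os\c{e}kowski, Slavin, and Vasyunin~\cite{osv} took up the problem of finding the actual norms and solved it in the dyadic model, where the $\BMO\to\BLO$ norm is $1$ in every dimension. Here we study the centered Hardy--Littlewood operator itself. We begin with notation.

Throughout, $n\ge2,$ and $c,C$ are positive absolute constants that may change from line to line. We write $B(x,\rho)$ for a Euclidean ball in $\rn,$ $\B$ for $B(0,1),$ and $\av\vf J$ for the average of a real function $\vf$ over a set $J.$ For $p\ge1,$ let
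$$
\|\vf\|_{*,p}=\sup_B\av{|\vf-\av\vf B|^p}B^{1/p},
$$
where the supremum is over all balls. As in~\cite{osv}, we equip BMO with the quadratic norm, and all infima of functions are essential:
$$
\|\vf\|_\BMO=\|\vf\|_{*,2},\qquad \|\vf\|_\BLO=\sup_B\big(\av\vf B-\inf_B\vf\big).
$$
The natural and the classical centered maximal operators are
$$
N\vf(x)=\sup_{r>0}A_r\vf(x),\qquad M\vf=N|\vf|,\qquad\text{where}\quad A_r\vf(x)=\av\vf{B(x,r)}.
$$
Operator norms are taken over those $\vf$ whose maximal function is finite almost everywhere. Since $\||\vf|\|_\BMO\le\|\vf\|_\BMO,$ a bound for the norm of $N$ is also one for the norm of $M.$ The functions that give our lower bounds are bounded below, so after adding a constant they serve both operators.

The operator $M$ is bounded on $L^p,$ $1<p\le\infty,$ uniformly in $n$~\cite{ss}. This fact and the dyadic result suggest that it might be uniformly bounded on BMO. Our main theorem shows that it is not, and identifies the growth.

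\begin{theorem}\label{main}
Let $T$ be either $N$ or $M.$ For all $n\ge2,$
\begin{equation}\label{m1}
c\log n\le\|T\|_{\BMO\to\BMO}\le C\log n,
\end{equation}
and for all sufficiently large $n,$
\begin{equation}\label{m2}
\sqrt n+c\log n\le\|T\|_{\BMO\to\BLO}\le\sqrt n+C\log n.
\end{equation}
More precisely, for all $\vf\in\BMO,$ $x,z\in\rn,$ and $\rho>0,$
\begin{equation}\label{m3}
\av{N\vf}{B(x,\rho)}\le N\vf(z)+\Big(\sqrt{n+2}\,\frac{|z-x|}\rho+C\log n\Big)\|\vf\|_\BMO.
\end{equation}
\end{theorem}

The main inequality of~\cite{osv} improves as the average of $\vf$ drops below the infimum of $N\vf.$ To measure this effect for balls, put
$$
\Phi_n(t)=\sup\big\{\av{N\vf}B-\inf_BN\vf\colon\ \|\vf\|_\BMO\le1,\ \ t\le\inf_BN\vf-\av\vf B<\infty\big\}.
$$
This quantity does not depend on the ball $B,$ and $\Phi_n(0)=\|N\|_{\BMO\to\BLO}.$

\begin{theorem}\label{decay}
For $t\ge0,$ let $\Phi(t)\in(0,1]$ be the solution of $\Phi+2\log\Phi=-t.$ Then
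$$
\lim_{n\to\infty}\frac{\Phi_n(t\sqrt n)}{\sqrt n}=\Phi(t).
$$
\end{theorem}

Estimate~\eqref{m1} is a particular case of a theorem on convex bodies. For an origin-symmetric convex body $K\subset\rn,$ let $A_r^K\vf(x)=\av\vf{x+rK}$ and define $N_K$ and $M_K$ accordingly. Bourgain~\cite{bou} proved that
\begin{equation}\label{bourgain}
\|M_Kf\|_{L^2(\rn)}\le C\|f\|_{L^2(\rn)}
\end{equation}
for every $n$ and $K.$ The next theorem is the counterpart of this result for BMO.

\begin{theorem}\label{bodies}
Let $K\subset\rn$ be a symmetric convex body, let $\varkappa$ be the ratio of its circumradius to its inradius, and let $\Lambda(K)=\log(n+\log\varkappa).$ If $T$ is either $N_K$ or $M_K,$ then
$$
c\,\Lambda(K)\le\|T\|_{\BMO\to\BMO}\le C\,\Lambda(K).
$$
The same holds if BMO is equipped with the norm $\|\cdot\|_{*,1}.$
\end{theorem}

\begin{remark}\label{shapes}
In particular, the order is $\log n$ for the cube, for all $\ell^q$-balls, and for every body with $\varkappa\le e^n.$ The lower bound $c\log n$ is not caused by our choice of norm: it remains true if the balls in the definition of BMO are replaced with the translates and dilates of any symmetric convex body, for instance with cubes. The upper bounds are proved only for the norms over balls.
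\end{remark}

One might attribute the difference between Theorem~\ref{main} and the dyadic result to the continuum of radii. However, dyadic radii only reduce the growth.

\begin{theorem}\label{lac}
Let $T\vf$ be either $\sup_{j\in\mathbb Z}A_{2^j}\vf$ or $\sup_{j\in\mathbb Z}A_{2^j}|\vf|.$ Then
$$
c\sqrt{\log n}\le\|T\|_{\BMO\to\BMO}\le C\sqrt{\log n}.
$$
\end{theorem}

Let us place these results among earlier ones. On $L^p,$ the norm of $M$ on the line is $p/(p-1)$ (Madrid~\cite{madrid}; see also~\cite{chmnw}), and the norms have a limit as $n\to\infty$ (Ciccone and Wr\'obel~\cite{ciw}). At the endpoint $p=1,$ the weak-type constants for cubes are unbounded~\cite{aldaz}, and those for balls are $O(\sqrt n\log n)$~\cite{sps}. We have not found a determination of the dimensional behavior of the centered operator on BMO in the literature. The presence of $\varkappa$ in Theorem~\ref{bodies} agrees with Shaabani's theorem~\cite{sha} that directional maximal operators are unbounded on BMO. The exact norms in a fixed dimension remain unknown.

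As for methods, the idea of studying BMO on balls through Gaussian averages is due to Slavin and Zatitskii~\cite{sz}. Their comparison costs a factor of $\sqrt n,$ which we avoid by passing to radial functions. Our examples are built from logarithms of polynomials, whose BMO norms are bounded independently of the dimension~\cite{cw,nsv}. For general bodies we also use a thin-shell estimate; such estimates were brought into the study of maximal operators in~\cite{ciw}.

In Section~\ref{upper}, we prove all the upper estimates, assuming two lemmas about averages over balls. The lower estimates are proved in Section~\ref{lower}. The two lemmas are verified in Section~\ref{radial}. Section~\ref{how} explains informally where the optimizers come from.

\section{Averages over balls, the main lemma, and the upper estimates}\label{upper}

From now on, $X$ is a random point uniformly distributed in $\B.$ We will use the elementary relations
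\begin{equation}\label{mom}
\E(X\cdot v)^2=\frac{|v|^2}{n+2},\qquad \E X_1^4\le\frac3{n^2},\qquad \E(1-|X|^2)^2=\frac8{(n+2)(n+4)}.
\end{equation}
The density of $\sqrt nX_1$ is even, unimodal, at most $C$ everywhere, and at least $c$ on $[-1,1].$ Also, by translation invariance, $\|\mu*\vf\|_{*,p}\le\|\mu\|\,\|\vf\|_{*,p}$ for every compactly supported signed measure $\mu$ of total variation $\|\mu\|.$

\subsection{Properties of averages}
The first lemma controls the effect of moving the center of a ball.

\begin{lemma}\label{horizontal}
For all $x,z\in\rn$ and $\rho>0,$
$$
|A_\rho\vf(x)-A_\rho\vf(z)|\le\Big(\sqrt{n+2}\,\frac{|x-z|}\rho+2\Big)\|\vf\|_\BMO.
$$
\end{lemma}
\begin{proof}
We may take $\rho=1$ and $\|\vf\|_\BMO=1.$ Let $k(y)=\frac{n+2}2(1-|y|^2)_+$ and $u(x)=\E\,k(X)\vf(x+X).$ The variable $k(X)$ has mean $1$ and, by~\eqref{mom}, variance at most $1.$ Hence, $|u-A_1\vf|\le1$ by the Cauchy--Schwarz inequality. Since $k$ is Lipschitz, for every unit vector $v$ we have
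$$
\partial_vu(x)=(n+2)\,\E\,(X\cdot v)\big(\vf(x+X)-A_1\vf(x)\big).
$$
Thus, $|\nabla u|\le\sqrt{n+2},$ and the claim follows.
\end{proof}

The next two lemmas are proved in Section~\ref{radial}. The second one is needed only for Theorem~\ref{decay}.

\begin{lemma}\label{moments}
If $q\ge2\log n,$ then $\|\vf\|_{*,q}\le Cq\,\|\vf\|_{*,1}.$ In particular, $\|\vf\|_\BMO\le C\log n\,\|\vf\|_{*,1}.$
\end{lemma}

\begin{lemma}\label{vertical}
If $\|\vf\|_\BMO\le1,$ then for all $s>0,$
$$
|A_s\vf(0)-A_1\vf(0)|\le\big(2\sqrt n+Cn^{1/4}\big)|\log s|+C\log n.
$$
\end{lemma}

\subsection{The main lemma}
The classical proofs subtract the same constant from all averages of moderate radius. In high dimensions this is too crude, as doubling the radius may change an average by a multiple of $\sqrt n.$ We subtract a different constant for each radius.

\begin{lemma}\label{key}
Let $K$ be a symmetric convex body, $B$ a ball, and $\vf\in\BMO.$ Put
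$$
g_r=A_r^K\vf-\av{A_r^K\vf}B,\qquad G=\sup_{r>0}|g_r|.
$$
Then $\av{G^2}B^{1/2}\le C\Lambda(K)\,\|\vf\|_{*,1}.$
\end{lemma}
\begin{proof}
We may assume that $B=\B,$ $\B\subset K\subset\varkappa\B,$ and $\|\vf\|_{*,1}=1.$ Let $r_-=(n\varkappa)^{-1}$ and $r_+=n\varkappa^n.$ All $L^q(B)$-norms are taken with respect to the normalized measure.

{\bf Case 1: $r\le r_-.$} Let $B'=(1+\frac1n)\B$ and $f=(\vf-\av\vf{B'})\chi_{B'}.$ For $x\in B$ we have $x+rK\subset B',$ so $|g_r|\le M_Kf+\av{M_Kf}B$ on $B.$ Since $|B'|\le e|B|,$ inequality~\eqref{bourgain} gives
$$
\big\|\sup_{r\le r_-}|g_r|\big\|_{L^2(B)}\le C\|\vf\|_\BMO.
$$

{\bf Case 2: $r\ge r_+.$} Let $K'=(r+1)K$ and $a=\av\vf{K'}.$ For $x\in B,$ the set $x+rK$ lies in $K'$ and occupies a fraction at least $\max\{1/e,\,1-n/r\}$ of it. In turn, $K'$ occupies a fraction at least $\varkappa^{-n}$ of a ball. Since $\vf-a$ has integral zero over $K',$
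$$
|A_r^K\vf(x)-a|\le\frac e{|K'|}\int_{K'\setminus(x+rK)}|\vf-a|\le e\Big(\frac nr\Big)^{1/2}\varkappa^{n/2}\|\vf\|_\BMO\le e\|\vf\|_\BMO.
$$
Hence, $|g_r|\le2e\|\vf\|_\BMO$ on $B.$ By Lemma~\ref{moments}, the first two cases contribute at most $C\log n.$

{\bf Case 3: $r_-\le r\le r_+.$} Cover this range by $m=\lceil n\log(r_+/r_-)\rceil$ intervals of the form $I=[s,e^{1/n}s],$ and let $q=2+2\log m.$ Then $2\log n\le q\le C\Lambda(K).$ For $r<r',$ the uniform probability measures on $rK$ and $r'K$ differ by a measure of total variation $2(1-(r/r')^n)\le2n\log(r'/r).$ Therefore, Lemma~\ref{moments} yields
$$
\|g_r\|_{L^q(B)}\le Cq,\qquad \|g_{r'}-g_r\|_{L^q(B)}\le Cq\,n\log(r'/r).
$$
If $s_0<\dots<s_l$ is a partition of $I,$ then $\max_i|g_{s_i}|\le|g_{s_0}|+\sum_i|g_{s_{i+1}}-g_{s_i}|,$ and the right-hand side has norm at most $Cq.$ Since $g_r(x)$ is continuous in $r,$ refining the partition gives $\|\sup_{r\in I}|g_r|\|_{L^q(B)}\le Cq.$ Summing the $q$-th powers over the $m$ intervals, we get
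$$
\big\|\sup_{r_-\le r\le r_+}|g_r|\big\|_{L^q(B)}\le Cq\,m^{1/q}\le C\Lambda(K).\qedhere
$$
\end{proof}

Let $\ell_B=\sup_r\av{A_r^K\vf}B.$ By the definition of $G,$ almost everywhere on $B$ we have
\begin{equation}\label{sandwich}
\ell_B-G\le N_K\vf\le\ell_B+G.
\end{equation}
Applying this to large balls, we see that if $N_K\vf$ is finite on a set of positive measure, then it is finite almost everywhere, and every $\ell_B$ is finite.

\subsection{The upper estimates}

\begin{proof}[Proof of the upper estimates in Theorems~\ref{main},~\ref{bodies}, and~\ref{lac}]
Lemma~\ref{key} and~\eqref{sandwich} give $\|N_K\vf\|_{*,2}\le C\Lambda(K)\|\vf\|_{*,1}.$ Since $\|\cdot\|_{*,1}\le\|\cdot\|_{*,2}$ and $\||\vf|\|_{*,1}\le2\|\vf\|_{*,1},$ this settles Theorem~\ref{bodies} for both norms, and hence~\eqref{m1}.

For Theorem~\ref{lac}, repeat the argument with $K=\B$ and dyadic radii. Cases 1 and 2 contribute $C\|\vf\|_\BMO.$ In Case 3 there are at most $C\log n$ radii, and each satisfies $\|g_r\|_{L^2(B)}\le\|\vf\|_\BMO.$ It remains to sum the squares.

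To prove~\eqref{m3}, let $B=B(x,\rho),$ so that $\ell_B=\sup_rA_\rho A_r\vf(x).$ The kernel of $A_\rho A_r$ is a radially non-increasing probability density. Hence,
\begin{equation}\label{mixture}
A_\rho A_r=\int_0^\infty A_s\,d\nu(s)
\end{equation}
for some probability measure $\nu,$ and so $A_\rho A_r\vf(z)\le N\vf(z).$ Lemma~\ref{horizontal}, applied to $A_r\vf,$ now gives
$$
\ell_B\le N\vf(z)+\Big(\sqrt{n+2}\,\frac{|z-x|}\rho+2\Big)\|\vf\|_\BMO.
$$
Together with~\eqref{sandwich} and Lemma~\ref{key}, this proves~\eqref{m3}. Letting $z$ range over $B,$ we obtain the upper bound in~\eqref{m2}.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{decay}]
Let $B=\B,$ $\|\vf\|_\BMO\le1,$ $\inf_BN\vf=0,$ and $\av\vf B\le-t\sqrt n.$ Write $\Phi=\Phi(t).$ If $s\ge1/\Phi,$ then Lemma~\ref{horizontal} gives $A_s\vf(0)\le\Phi\sqrt{n+2}+2.$ If $s\le1/\Phi,$ then $|\log s|\le\frac12(t+\Phi)+s^{-n}/n,$ and we use Lemma~\ref{vertical}. In both cases,
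$$
A_s\vf(0)\le\Phi\sqrt n+C(1+t)n^{1/4}+Cs^{-n}.
$$
The kernel of $A_1A_r$ does not exceed $1/|\B|,$ so the measure in~\eqref{mixture} satisfies $\int s^{-n}d\nu\le1.$ Thus, $\ell_B\le\Phi\sqrt n+C(1+t)n^{1/4}.$ By~\eqref{sandwich} and Lemma~\ref{key}, the same bound, with a larger $C,$ holds for $\av{N\vf}B.$
\end{proof}

\section{The converse inequalities and optimizers}\label{lower}

For a convex body $J,$ write $\|f\|_J=\av{f^2}J^{1/2}$ and $\osc_Jf=\|f-\av fJ\|_J.$ We need two known results. The first is due to Carbery and Wright~\cite{cw} (see also~\cite{nsv}): if $P$ is a non-zero polynomial of degree at most $2,$ then
\begin{equation}\label{cw}
|\{y\in J\colon|P(y)|\le u\|P\|_J\}|\le C\sqrt u\,|J|\quad(u>0),\qquad \av{P^4}J\le C\|P\|_J^4.
\end{equation}
It follows that for any two such polynomials $P$ and $Q,$
\begin{equation}\label{logp}
\Big\langle\Big|\log\frac{|P|}{\|P\|_J}\Big|^4\Big\rangle_J\le C,\qquad
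\Big\langle\Big|\log_+\frac{|Q|}{|P|}-\log_+\frac{\|Q\|_J}{\|P\|_J}\Big|^4\Big\rangle_J\le C.
\end{equation}
The second is Klartag's theorem~\cite{kl} that a log-concave random vector $Z$ in $\rn$ with mean zero and identity covariance has Poincar\'e constant at most $C\log n.$ In particular,
\begin{equation}\label{shell}
\operatorname{Var}|Z|^2\le Cn\log n.
\end{equation}

To bound an oscillation from below, we use the following observation: if $f\ge a$ on a fraction $c$ of $J$ and $f\le b$ on another fraction $c,$ then $\av{|f-\av fJ|}J\ge c(a-b).$ For example, if $\vf=\chi_{\{y_1>0\}},$ then each of our maximal functions equals $1$ for $y_1>0$ and $\frac12$ for $y_1<0.$ Thus, all norms from BMO to BMO are at least $\frac12,$ and we may assume that $n$ (or $\Lambda(K),$ in Theorem~\ref{bodies}) is large.

\subsection{Optimizers for convex bodies}
The first lemma proves the lower bound in~\eqref{m1}, as well as Remark~\ref{shapes}.

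\begin{lemma}\label{ellipsoid}
Let $K$ and $L$ be symmetric convex bodies in $\rn.$ There is a non-negative $\psi\in L^2(\rn)$ such that $\osc_J\psi\le C$ for every convex body $J,$ while on some translate of a dilate of $L$ the mean oscillation of $N_K\psi$ is at least $c\log n-C.$
\end{lemma}
\begin{proof}
The statement is invariant under linear maps, so we may assume that a uniform point $Y$ of $K$ has covariance $\frac1nI.$ Let
$$
P(y)=\sqrt n\,(|y|^2-1),\qquad \psi=\log_+\frac1{|P|}.
$$
By~\eqref{logp}, $\osc_J\psi\le C$ for all $J,$ and
\begin{equation}\label{avpsi}
\Big|A_r^K\psi(x)-\log_+\frac1{\|P\|_{x+rK}}\Big|\le C.
\end{equation}

Let us choose the test set. Dilate $L$ so that $\av{|y|^2}L=1.$ Then $\av{(v\cdot y)^2}L\ge1/n$ for some unit vector $v.$ On the body $J_\rho=\sqrt{1-\rho^2}\,v+\rho L,$ the polynomial $P$ has average zero. Its odd and even parts about the center of $J_\rho$ are orthogonal, so $\|P\|_{J_\rho}^2\ge4\rho^2(1-\rho^2).$ Since $\|P\|_{J_\rho}\to0$ as $\rho\to0,$ there is $\rho\le1/\sqrt2$ such that $\|P\|_J=1$ for $J=J_\rho.$ By~\eqref{cw} and H\"older's inequality, $\av{P_+}J=\av{P_-}J\ge c.$ The Paley--Zygmund and Chebyshev inequalities now give absolute constants $c_1,C_1>0$ such that each of the sets $\{P\ge c_1\}$ and $\{-C_1\le P<0\}$ occupies a fraction at least $c$ of $J.$

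If $P(x)\ge c_1,$ then $\|P\|_{x+rK}\ge\av P{x+rK}=P(x)+\sqrt n\,r^2\ge c_1$ for all $r.$ By~\eqref{avpsi}, $N_K\psi(x)\le C.$

If $-C_1\le P(x)<0,$ take $r^2=1-|x|^2\le C_1/\sqrt n.$ By~\eqref{shell},
$$
\|P\|_{x+rK}^2=n\,\E\big(2r\,x\cdot Y+r^2(|Y|^2-1)\big)^2\le4r^2+Cr^4\log n\le\frac C{\sqrt n}.
$$
By~\eqref{avpsi}, $N_K\psi(x)\ge\frac14\log n-C,$ which completes the proof.
\end{proof}

\begin{lemma}\label{eccentric}
Suppose that $\tau:=\frac14\log\varkappa\ge4n.$ Then there is $\psi\ge0$ such that $\|\psi\|_\BMO\le C,$ $N_K\psi$ is finite almost everywhere, and $\|N_K\psi\|_{*,1}\ge c\log\tau-C\log n.$
\end{lemma}
\begin{proof}
Let the inradius of $K$ be $1.$ We can choose orthonormal coordinates so that $|y_2|\le1$ on $K$ and $H:=\max_Ky_1\ge\varkappa/2.$ If this maximum is attained at $y^*,$ then $y_1\ge H/2$ on the subset $\frac34y^*+\frac14K$ of $K.$ Hence, $\|y_1\|_K\ge2^{-n-2}\varkappa\ge e^{2\tau}.$ Let
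$$
\gamma(u)=\min\Big\{1,\frac{\log_+|u|}\tau\Big\},\qquad \psi(y)=\log_+\frac1{|y_2-\gamma(y_1)|}.
$$

Consider a ball $B(x,\rho)$ and let $d=\rho/\sqrt n.$ For $y=x+\rho X,$ write $y_2-\gamma(y_1)=d(a+U),$ where $da=x_2-\gamma(x_1).$ The density of $\sqrt n(X_1,X_2)$ is $\frac1{2\pi}(1-|u|^2/n)_+^{(n-2)/2}\le e^{-|u|^2/2},$ and $\gamma$ is $1$-Lipschitz. Therefore, the density of $U$ at a point $v$ is at most $Ce^{-v^2/8}.$ It follows that the ratio $|a+U|/(|a|+1),$ which does not exceed $1+|U|,$ is smaller than $u\le\frac14$ with probability at most $Cu.$ So its logarithm has second moment at most $C,$ and
$$
\Big\|\psi-\log_+\frac1{d(|a|+1)}\Big\|_{B(x,\rho)}\le C.
$$
Thus, $\|\psi\|_\BMO\le C$ and $A_\rho\psi\le C+\log_+(\sqrt n/\rho).$

Let $x_2\le-2.$ If $r\le1,$ then $A_r^K\psi(x)=0.$ If $r\ge1,$ the inclusion $rK+\frac rn\B\subset(1+\frac1n)rK$ gives
$$
A_r^K\psi\le e\,A^K_{(1+1/n)r}A_{r/n}\psi\le C\log n.
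$$
Hence, $N_K\psi(x)\le C\log n.$ In particular, $N_K\psi$ is finite almost everywhere, by~\eqref{sandwich}.

Now let $\frac12\le x_2\le1$ and $|x_1|\le4\sqrt n.$ Choose $r$ so that $\|y_1\|_{x+rK}=e^{\tau x_2};$ then $r\le e^{-\tau}.$ For $y\in x+rK,$
$$
|y_2-\gamma(y_1)|\le e^{-\tau}+\frac1\tau\Big|\log\frac{|y_1|}{e^{\tau x_2}}\Big|.
$$
By~\eqref{logp}, the average of the right-hand side is at most $C/\tau,$ and Jensen's inequality gives $N_K\psi(x)\ge\log\tau-C.$ Each of the two sets of points $x$ that we have considered occupies a fraction at least $c$ of the ball $4\sqrt n\,\B.$
\end{proof}

If $\tau\le4n,$ then $\Lambda(K)\le C\log n,$ and Lemma~\ref{ellipsoid} with $L=\B$ gives the lower bound in Theorem~\ref{bodies}. Otherwise, the norm is at least $\max\{c\log n,\ c\log\tau-C\log n\},$ which is at least a fixed multiple of $\Lambda(K).$ Theorem~\ref{bodies} is proved.

\subsection{The optimizer for dyadic radii}

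\begin{proof}[Proof of the lower estimate in Theorem~\ref{lac}]
Let $r_1,\dots,r_m$ be the powers of $2$ in $[n^{-1/5},n^{-1/10}],$ so that $c\log n\le m\le C\log n.$ Fix a $1$-Lipschitz function $\zeta$ with $\chi_{[-2,2]}\le\zeta\le\chi_{[-3,3]},$ and let
$$
P_j=|y|^2-1-r_j^2,\qquad \psi_j=\min\Big\{\sqrt m,\ \log_+\frac1{m\sqrt n\,|P_j|}\Big\},\qquad \zeta_j=\zeta(m\sqrt n\,y_1-j).
$$
Our function is $\vf=\sum_{j=1}^m\zeta_j\psi_j.$

Take a ball $B=B(x,\rho).$ The polynomials $P_j$ differ by constants of size at least $3n^{-2/5},$ so all of them but at most one satisfy $\|P_j\|_B\ge n^{-2/5}.$ For these indices,~\eqref{cw} shows that $\psi_j\ne0$ on a fraction at most $Cn^{-1/20}$ of $B.$ Hence, there is an index $j$ such that
\begin{equation}\label{onej}
\|\vf-\zeta_j\psi_j\|_B\le Cm^{3/2}n^{-1/40}\le C.
\end{equation}
Let $a$ be the constant obtained from $\psi_j$ by replacing $|P_j|$ with $\|P_j\|_B.$ By~\eqref{logp}, $\|\psi_j-a\|_B\le C,$ so $\osc_B\vf\le C+a\osc_B\zeta_j.$ If $\rho\ge\frac12,$ then $\|\zeta_j\|_B^2\le C/m,$ while $a\le\sqrt m.$ If $\rho<\frac12$ and $a>0,$ then $|\av{P_j}B|\le n^{-1/2},$ which forces $|x|\ge\frac12.$ The odd part of $P_j$ about $x$ then gives $\|P_j\|_B\ge\rho/\sqrt{n+2}.$ Thus, $a\le\log_+\frac2{m\rho},$ while $\osc_B\zeta_j\le m\rho.$ In all cases $a\osc_B\zeta_j\le C,$ and so $\|\vf\|_\BMO\le C.$

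Let $\sqrt n\,x_1\le-1.$ On any ball centered at $x,$ the density of $\sqrt n\,y_1$ is symmetric and unimodal, so it is at most $1$ at distance $\frac12$ or more from its center. Therefore, the average of each $\zeta_j\psi_j$ is at most $6/\sqrt m,$ and~\eqref{onej} gives $T\vf(x)\le C.$

Now let $0\le\sqrt n\,x_1\le1$ and $1-n^{-3/5}\le|x|^2\le1.$ Choose $j$ with $|m\sqrt n\,x_1-j|\le1$ and let $B=B(x,r_j).$ By~\eqref{mom}, $\|P_j\|_B\le Cn^{-3/5}$ and $\|m\sqrt n(y_1-x_1)\|_B\le mn^{-1/10}.$ Since $me^{\sqrt m}=n^{o(1)},$ Chebyshev's inequality shows that $\zeta_j\psi_j=\sqrt m$ on at least half of $B.$ Hence, $T\vf(x)\ge\sqrt m/2.$ Both sets of points $x$ occupy a fraction at least $c$ of $\B,$ and the proof is complete.
\end{proof}

\subsection{Optimizers for the $\BMO\to\BLO$ norm}
Here we need to know the BMO norm almost exactly. Write $y=(y_1,y')$ with $y'\in\mathbb R^{n-1}.$ Call a locally Lipschitz function $F(u,R)$ on the half-plane $R>0$ \emph{admissible} if almost everywhere the numbers $a=R\,\partial_uF$ and $b=R\,\partial_RF$ satisfy
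\begin{equation}\label{adm}
\theta a^2+\theta(1-\theta)b^2\le1\quad\text{for all}~\theta\in[0,1].
\end{equation}
Let $[v]_\alpha=\max\{-\alpha,\min\{v,\alpha\}\}.$ For $0<\alpha\le1,$ the function $[u/R]_\alpha$ is admissible, since $|a|,|b|\le1.$ So is $2\log_+R,$ since $a=0$ and $|b|\le2.$ The minimum of two admissible functions is admissible.

\begin{lemma}\label{norm}
If $F$ is bounded and admissible, $n\ge6,$ and $\vf(y)=\sqrt n\,F(y_1,|y'|),$ then $\|\vf\|_\BMO\le1+C/\sqrt n.$
\end{lemma}
\begin{proof}
Admissibility is invariant under dilations, so it suffices to consider $B=B(x,1).$ Let $y=x+X$ and $R=|y'|.$ By~\eqref{adm}, $|a|\le1$ and $|b|\le2,$ so $|\nabla\vf|^2\le5n/R^2.$ Comparing volumes, we see that $\PP(R\le u)\le C\sqrt n\,u^{n-1},$ whence $\E R^{-4}\le C.$ In particular, $\vf\in W^{1,2}(B).$

The vector $X$ is distributed as the first $n$ coordinates of a uniform point of the sphere $S^{n+1},$ whose first non-zero eigenvalue is $n+1.$ The Poincar\'e inequality on that sphere gives
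$$
(\osc_B\vf)^2\le\frac1{n+1}\,\E\big(|\nabla\vf|^2-(X\cdot\nabla\vf)^2\big)\le\E V,
$$
where
$$
V=\frac{a^2+b^2}{R^2}-\Big(\frac{aX_1}R+\frac{b\,X'\cdot y'}{R^2}\Big)^2.
$$
Put $\theta=(1+|x'|^2)^{-1}$ and $\eta=|X_1|+\theta|x'\cdot X'|+1-|X'|^2.$ By~\eqref{mom}, $\E\eta^2\le C/n.$ Expanding $y'=x'+X',$ we get
$$
|\theta R^2-1|\le2\eta,\qquad |\theta X'\cdot y'-\theta|\le\eta.
$$
Therefore, on the event $\eta\le\frac14,$
$$
V\le\theta(a^2+b^2)-\theta^2b^2+C\eta\le1+C\eta.
$$
The complementary event has probability at most $C/n,$ and on it $V\le5R^{-2}.$ By the Cauchy--Schwarz inequality, $\E V\le1+C/\sqrt n.$
\end{proof}

For the rest of the section, let $B_0=B\big((1-\frac1n)e_1,1\big)$ and $\sigma(y)=y_1/|y'|.$ Note that $B_0$ contains a neighborhood of the origin. Since $[\sigma]_\alpha$ is odd and non-decreasing in $y_1,$
\begin{equation}\label{odd}
N([\sigma]_\alpha)(z)\le0\quad\text{whenever}~z_1\le0.
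\end{equation}

\begin{proof}[Proof of the lower estimate in Theorem~\ref{decay}]
Take $s>t$ and let
$$
F(u,R)=\min\big\{[u/R]_1,\ 2\log_+R-s\big\},\qquad \vf(y)=\sqrt n\,F(y_1,|y'|).
$$
We have $A_r\vf\to0$ pointwise as $r\to\infty,$ so $N\vf\ge0.$ By~\eqref{odd}, $\inf_{B_0}N\vf=0.$ On $B_0$ we have $|y'|\le1,$ so $\av\vf{B_0}\le-s\sqrt n.$

Let $r^2=\Phi(s)^{-2}-1,$ let $\tilde X$ be an independent copy of $X,$ and put $Y=(1-\frac1n)e_1+X+r\tilde X.$ As $n\to\infty,$ the point $(Y_1,|Y'|)$ tends to $(1,1/\Phi(s))$ in probability. Hence,
$$
\frac{\av{N\vf}{B_0}}{\sqrt n}\ge\E F(Y_1,|Y'|)\longrightarrow F\big(1,1/\Phi(s)\big)=\Phi(s).
$$
By Lemma~\ref{norm}, for large $n$ the function $\vf/(1+C/\sqrt n)$ is allowed in the definition of $\Phi_n(t\sqrt n).$ Thus, $\liminf\Phi_n(t\sqrt n)/\sqrt n\ge\Phi(s),$ and it remains to let $s\to t.$
\end{proof}

\begin{proof}[Proof of the lower estimate in~\eqref{m2}]
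Let $n$ be large and $g=\sqrt n\,[\sigma]_1,$ so that $|\nabla g|\le2\sqrt n/|y|.$ On a ball $B$ of radius $\rho,$ outside a fraction $2^{-n},$ the function $g$ agrees with $g\min\{1,2|y|/\rho\},$ which has Lipschitz constant at most $6\sqrt n/\rho.$ By L\'evy's inequality~\cite{ledoux}, a $1$-Lipschitz function on $S^{n+1},$ and hence on $\B,$ deviates from its median by more than $u$ with probability at most $2e^{-nu^2/2}.$ Thus, if $D=C_0\sqrt{\log n}$ with a large absolute constant $C_0,$ then for every ball $B$ there is a number $m_B$ such that
\begin{equation}\label{levy}
|\{y\in B\colon|g-m_B|>D/2\}|\le n^{-4}|B|.
\end{equation}
Put $\alpha=1-2D/\sqrt n$ and
$$
\vf_0=\sqrt n\,[\sigma]_\alpha,\qquad \psi=\log_+\frac{|y'|^2}{\sqrt n\,\big|y_1^2-|y'|^2\big|},\qquad \vf=\vf_0+\varepsilon\psi.
$$
Using~\eqref{logp}, we fix the absolute constant $\varepsilon>0$ so that $\varepsilon\|\psi\|_\BMO\le\frac12.$ The same inequality shows that
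\begin{equation}\label{third}
\av{\psi^4}B\le C\quad\text{if $\psi$ vanishes on at least a third of $B.$}
\end{equation}
Note also that $\psi=0$ wherever $|g|\le\sqrt n-1.$

{\bf Step 1: $\|\vf\|_\BMO\le1+C/\sqrt n.$} Take a ball $B.$ If $|m_B|\ge\sqrt n-D,$ then $\vf_0$ is constant on $B$ outside the set in~\eqref{levy}. Hence, $\osc_B\vf\le2n^{-3/2}+\frac12\le1.$ If $|m_B|<\sqrt n-D,$ then $\psi$ vanishes on $B$ outside that set. By~\eqref{third} and H\"older's inequality, $\|\psi\|_B\le C/n,$ and we apply Lemma~\ref{norm} to $\vf_0.$

{\bf Step 2: $\inf_{B_0}N\vf\le C.$} The points $z$ with $-|z'|/2\le z_1\le0$ form a set of positive measure in $B_0.$ Take such a $z,$ any $r>0,$ and let $y=z+rX.$ With probability at least $\frac13,$ we have $z'\cdot X'\ge0,$ $|X'|\ge0.9,$ and $|X_1|\le0.1.$ In that case $|y'|\ge0.9\max\{|z'|,r\}$ and $|y_1|\le0.6\max\{|z'|,r\},$ so $\psi(y)=0.$ By~\eqref{third} and~\eqref{odd}, $N\vf(z)\le C.$ In particular, $N\vf$ is finite almost everywhere.

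{\bf Step 3: $\av{N\vf}{B_0}\ge\sqrt n-2D+c\log n-C.$} For $x\in B_0$ we have $|x'|<1,$ so $\sigma(x)\ge x_1$ if $x_1\ge0.$ It follows that almost everywhere on $B_0,$
$$
N\vf(x)\ge\vf_0(x)\ge\sqrt n\,\alpha-2\sqrt n\,|x_1-1|,
$$
and the average of the last term is bounded. We improve this estimate on the set
$$
S=\{x\in B_0\colon1\le x_1\le1+n^{-1/2},\ |x'|^2\ge1-n^{-1/2}\},
$$
which occupies a fraction at least $c$ of $B_0.$ For $x\in S,$ let $r^2=x_1^2-|x'|^2\in(0,4n^{-1/2}]$ and $B=B(x,r).$ On $B$ we have $y_1\ge\frac12$ and $|y'|\ge\frac12.$ For $y=x+rX,$
$$
y_1^2-|y'|^2=2r(x_1X_1-x'\cdot X')+r^2(1-|X'|^2+X_1^2),
$$
so $\|y_1^2-|y'|^2\|_B\le Cn^{-3/4}$ by~\eqref{mom}. Hence, $\av\psi B\ge\frac14\log n-C$ by~\eqref{logp}. Moreover, $\|\sigma-1\|_B\le Cn^{-3/4},$ so $\av{\vf_0}B\ge\sqrt n\,\alpha-C.$ Thus, $N\vf\ge\sqrt n\,\alpha+\frac\varepsilon4\log n-C$ on $S,$ which proves the claim.

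Since $D=o(\log n),$ the three steps together give $\|N\vf\|_\BLO\ge(\sqrt n+c\log n)\|\vf\|_\BMO.$ For the operator $M,$ we use the non-negative function $\vf+\sqrt n.$
\end{proof}

\section{Radial functions and Gaussian averages}\label{radial}

In this section, we prove Lemmas~\ref{moments} and~\ref{vertical}. Of the preceding results, only Lemma~\ref{horizontal} is used. Let $\|\vf\|_{*,1}\le1,$ and let $g$ be the average of $\vf$ over all rotations about the origin. Then $\|g\|_{*,p}\le\|\vf\|_{*,p}$ for all $p,$ and $g$ has the same averages as $\vf$ over balls centered at the origin. Write $g(y)=f(\log|y|^2)$ and put
$$
h=\frac1{10\sqrt n},\qquad I(u)=[u-h,u+h],\qquad w(u)=\av f{I(u)}.
$$
On a ball centered at the origin, $\log|y|^2$ is concentrated in an interval of length about $1/n.$ The point of the next lemma is that on a displaced ball it spreads over a length of about $1/\sqrt n,$ as it does under a Gaussian measure.

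\begin{lemma}\label{window}
If $\frac12\le s/\rho\le2$ and $u=\log(s^2+\rho^2),$ then
$$
\av{|f-A_\rho g(se_1)|}{I(u)}\le C.
$$
\end{lemma}
\begin{proof}
By scaling, we may assume that $u=0,$ so that $\frac45\le2s\rho\le1.$ Let $y=se_1+\rho X.$ It suffices to show that the density of $v=\log|y|^2$ is at least $c/h$ on $I(0).$ With $\xi=X_1/|X|,$ we have
$$
e^v=1-\rho^2(1-|X|^2)+2s\rho|X|\,\xi.
$$
The event $1-|X|^2\le\frac1{10n}$ has probability at least $1-e^{-1/20}.$ Fix any value of $|X|$ allowed by this event. Then every $v\in I(0)$ corresponds to some $\xi$ with $|\xi|\le3h,$ and $d\xi/dv\ge\frac12.$ The variable $\xi$ is independent of $|X|,$ and its density
$$
\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n-1)/2)}\,(1-\xi^2)^{(n-3)/2}
$$
is at least $c\sqrt n$ for $|\xi|\le3h.$ The claim follows.
\end{proof}

\begin{lemma}\label{gauss}
If $Z$ is a standard Gaussian vector in $\rn$ and $\rho>0,$ then
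$$
\E\,\big|\vf(\rho Z/\sqrt n)-w(\log\rho^2)\big|\le C.
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{window}, $\av{|f-w(u)|}{I(u)}\le C$ for all $u.$ Since $I(u)$ and $I(u+h)$ share half of their length, $|w(u+h)-w(u)|\le C.$ Therefore,
$$
\av{|f-w(u)|}{I(u+jh)}\le C(1+|j|),\qquad j\in\mathbb Z.
$$
By Stirling's formula, the density of $\log(|Z|^2/n)$ at a point $v$ is
$$
\frac{(n/2)^{n/2}}{\Gamma(n/2)}\,e^{\frac n2(v-e^v)}\le C\sqrt n\,e^{-\frac n2(e^v-1-v)}\le\frac Ch\,e^{-c|v|/h}.
$$
Summing over $j,$ we obtain the lemma with $g$ in place of $\vf.$ Now, for every number $a$ and every $r>0,$
$$
\av{|\vf-a|}{r\B}\le1+|\av\vf{r\B}-a|=1+|\av g{r\B}-a|\le1+\av{|g-a|}{r\B}.
$$
A centered isotropic Gaussian measure is an average of uniform measures on the balls $r\B,$ so the lemma holds for $\vf$ as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{moments}]
The rest of the argument follows the scheme of~\cite{sz}. Applying Lemma~\ref{gauss} to the translates of $\vf,$ we see that its mean oscillation with respect to every isotropic Gaussian measure is at most an absolute constant $C_2.$ Let $W$ be a standard Brownian motion in $\rn$ with filtration $(\mathcal F_s),$ and let
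$$
m_s=\E\big(\vf(\rho W_1/\sqrt n)\mid\mathcal F_s\big),\qquad0\le s\le1.
$$
This martingale is continuous. By the strong Markov property, $\E(|m_1-m_\tau|\mid\mathcal F_\tau)\le C_2$ for every stopping time $\tau\le1.$ By Doob's inequality, the conditional probability that it moves by $2C_2$ after time $\tau$ is at most $\frac12.$ Stopping after each such move, we get $\PP(|m_1-m_0|\ge2C_2j)\le2^{-j}.$ Since $|m_0-w(\log\rho^2)|\le C,$ it follows that
$$
\E\exp\big(c\,|\vf(\rho Z/\sqrt n)-w(\log\rho^2)|\big)\le C.
$$
On $\rho\B,$ the density of $\rho Z/\sqrt n$ is at least $(n/(2\pi e\rho^2))^{n/2}\ge c/(\sqrt n\,|\rho\B|).$ Hence, for $q\ge2\log n,$
\begin{equation}\label{lq}
\av{|\vf-w(\log\rho^2)|^q}{\rho\B}^{1/q}\le Cq\,(C\sqrt n)^{1/q}\le Cq.
\end{equation}
Replacing $w(\log\rho^2)$ with $\av\vf{\rho\B}$ at most doubles the left-hand side. By translation, the same estimate holds on every ball.
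\end{proof}

\begin{proof}[Proof of Lemma~\ref{vertical}]
Now $\|g\|_\BMO\le1.$ Take $u\in\mathbb R$ and $0\le\delta\le\frac12,$ and define $\rho$ and $s$ by $2\rho^2=e^u$ and $s^2+\rho^2=e^{u+\delta}.$ Then
$$
1\le s/\rho=\sqrt{2e^\delta-1}\le e^\delta\le1+\delta+\delta^2\le2.
$$
By Lemmas~\ref{window} and~\ref{horizontal},
$$
|w(u+\delta)-w(u)|\le|A_\rho g(se_1)-A_\rho g(\rho e_1)|+C\le\sqrt{n+2}\,(\delta+\delta^2)+C.
$$
Moving in steps of length $\frac12n^{-1/4},$ with one shorter step at the end, we obtain $|w(u)-w(0)|\le(\sqrt n+Cn^{1/4})|u|+C$ for all $u.$ Finally,~\eqref{lq} gives $|A_r\vf(0)-w(2\log r)|\le C\log n$ for all $r>0.$
\end{proof}

\section{How to find the optimizers}\label{how}

This section is heuristic, and nothing above depends on it. Let $\vf(y)=\sqrt n\,F(y_1,|y'|).$ When $n$ is large, on most of the ball $B(x,\rho)$ the pair $(y_1,|y'|)$ is close to $(x_1,R),$ where $R^2=|x'|^2+\rho^2.$ So the average of $\vf$ is about $\sqrt n\,F(x_1,R),$ and its variance is about $\theta a^2+\theta(1-\theta)b^2,$ with $\theta=\rho^2/R^2.$ This leads to~\eqref{adm}. The pairs $(a,b)$ satisfying that condition fill the convex hull of the unit discs centered at $(0,\pm1).$ Thus, $F$ is admissible precisely when it is $1$-Lipschitz for the length element
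$$
\frac{\sqrt{du^2+dR^2}+|dR|}R.
$$
Lemmas~\ref{horizontal} and~\ref{vertical} are the horizontal and vertical cases of this property.

In this picture, the maximal operator takes the supremum of $F$ along vertical rays. If the infimum of $N\vf$ over $B(e_1,1)$ is zero and is attained at the origin, then $F\le0$ on the line $u=0.$ The condition on the average becomes $F(1,1)\le-t,$ and we wish to maximize $F(1,R)$ over $R\ge1.$ The two constraints give
$$
F(1,R)\le\min\{1/R,\ 2\log R-t\}.
$$
The right-hand side is largest at $R=1/\Phi(t).$ This suggests Theorem~\ref{decay} together with its optimizer, and $\Phi(0)=1$ is the coefficient of $\sqrt n$ in~\eqref{m2}.

The logarithm is not visible at this scale. Let $|x|\approx1.$ Averaging over a small ball $B(x,r)$ increases $|y|^2$ by about $r^2,$ but spreads it only over a length $r/\sqrt n.$ A point lying at distance $n^{-1/2}$ inside a sphere can therefore reach the sphere with $r\approx n^{-1/4},$ and with accuracy $n^{-3/4}.$ A point outside cannot reach it at all. If $\vf$ has a logarithmic singularity on the sphere, then $N\vf$ differs by about $\frac14\log n$ between the two sides. This is Lemma~\ref{ellipsoid}. For~\eqref{m2}, the singularity is placed on the cone $|y_1|=|y'|,$ where the main term $\vf_0$ is constant and so leaves room in the BMO norm.

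\begin{thebibliography}{99}

\bibitem{aldaz} J.~M. Aldaz, \emph{The weak type $(1,1)$ bounds for the maximal function associated to cubes grow to infinity with the dimension}, Ann. of Math. (2) 173 (2011), 1013--1023.

\bibitem{bennett} C.~Bennett, \emph{Another characterization of BLO}, Proc. Amer. Math. Soc. 85 (1982), 552--556.

\bibitem{bds} C.~Bennett, R.~A. DeVore, R.~Sharpley, \emph{Weak-$L^\infty$ and BMO}, Ann. of Math. (2) 113 (1981), 601--611.

\bibitem{bou} J.~Bourgain, \emph{On high dimensional maximal functions associated to convex bodies}, Amer. J. Math. 108 (1986), 1467--1476.

\bibitem{cw} A.~Carbery, J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\rn$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{chmnw} V.~Ciccone, M.~Hormozi, J.~Madrid, J.~Niksi\'nski, B.~Wr\'obel, \emph{On $L^p$ norms of maximal operators}, arXiv:2610.10247.

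\bibitem{ciw} V.~Ciccone, B.~Wr\'obel, \emph{High-dimensional limits and extremizers for maximal functions associated with log-concave densities}, arXiv:2607.06041.

\bibitem{cr} R.~R. Coifman, R.~Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{kar} G.~A. Karagulyan, \emph{Maximal operators on spaces BMO and BLO}, arXiv:2502.05882.

\bibitem{kl} B.~Klartag, \emph{Logarithmic bounds for isoperimetry and slices of convex sets}, Ars Inven. Anal. (2023), Paper No.~4.

\bibitem{ledoux} M.~Ledoux, \emph{The concentration of measure phenomenon}, Math. Surveys Monogr. 89, Amer. Math. Soc., 2001.

\bibitem{madrid} J.~Madrid, \emph{The norm of the centered Hardy--Littlewood maximal operator}, arXiv:2609.12440.

\bibitem{nsv} F.~Nazarov, M.~Sodin, A.~Volberg, \emph{The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions}, St. Petersburg Math. J. 14 (2003), 351--366.

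\bibitem{osv} A.~Os\c{e}kowski, L.~Slavin, V.~Vasyunin, \emph{The $\BMO\to\BLO$ action of the maximal operator on $\alpha$-trees}, arXiv:1908.04028.

\bibitem{sha} S.~Shaabani, \emph{Maximal operators on BMO and slices}, Canad. Math. Bull. 67 (2024).

\bibitem{sz} L.~Slavin, P.~Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, arXiv:1908.02602.

\bibitem{sps} D.~Spector, C.~B. Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.

\bibitem{ss} E.~M. Stein, J.-O. Str\"omberg, \emph{Behavior of maximal functions in $\rn$ for large $n$}, Ark. Mat. 21 (1983), 259--269.

\end{thebibliography}
\end{document}
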